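# The sign of the scalar Casimir force for bodies of arbitrary shape

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the direction of the Casimir force without assuming mirror symmetry. For the free scalar field with Dirichlet conditions on any number of arbitrary compact bodies, we prove that the exact forces and torques are a superposition of attractive central forces between points of different bodies. The energy decreases under every rearrangement that shortens distances. For ferromagnetic scalar fields with arbitrary local self-interaction, we prove that plane-separated bodies of any shape attract if they favour the same sign of the field, and repel if they favour opposite signs. This holds at every coupling, covers the Ising model in every dimension, and passes to continuum limits such as $\phi^4_3$. We also prove attraction between an arbitrary Dirichlet body and a ball or plate in the interacting lattice theory.

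## 1. Previous results

Dappiaggi, Nosari and Pinamonti [1] constructed the observables, Hadamard states and renormalized stress tensor of a free Dirichlet scalar field for one or two parallel plates. Much of this has since been extended to curved boundaries. Hadamard states are constructed in [2, 3]. For smooth compact obstacles, the interaction energy is a relative trace [4], and its gradient is the flux of the renormalized stress tensor [5]. These works define the force but do not determine its direction.

The main results on the direction are the following.

* **Mirror images attract.** This is due to Kenneth and Klich [6]. Bachas [7] extended it to interacting fields by reflection positivity. How far one can depart from mirror symmetry is posed as a problem in [8].
* **Free scalar field.** Schaden [9] showed that the two-body energy is negative. He also stated that two plane-separated bodies attract. His short argument conditions on the parts of a Brownian loop inside the bodies and asserts that the remaining weight decreases with separation. That step is not justified there: the remaining arcs must avoid both bodies, and moving one body away can unblock an arc.
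* **Interacting fields.** The rule that like boundaries attract and unlike boundaries repel is observed in critical fluids [10]. Exact results exist for planar Ising strips [11], and for two-dimensional conformal theories at asymptotically large separation [12]. I know of no earlier proof for arbitrary shapes at all distances.
* **Limitations.** In electromagnetism, plane-separated conductors can repel [13], although stable equilibrium in vacuum is impossible [14]. In the Ising model, boundaries carrying both signs can reverse the force [15].

Theorem A below gives a structure theorem and a contraction principle for any number of bodies and all rigid motions. Schaden's attraction statement follows as a special case, with a quantitative bound. Theorem B removes mirror symmetry for interacting fields. Theorem C, which uses a classical reflection method, treats interacting Dirichlet bodies.

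## 2. Results

### 2.1 The free Dirichlet field

Let $K=(K_1,\dots,K_N)$ be pairwise disjoint compact subsets of $\mathbb R^3$. No regularity is assumed. Fix a mass $m\ge0$ and a temperature $T\ge0$.

Let $\mathbb P_x^t$ be the law of the Brownian bridge with generator $\Delta$ from $x$ to $x$ in time $t$. Let $n_K(\gamma)$ be the number of bodies hit by a loop $\gamma$. For $\lambda\ge 0$ put
$$
\mu_\lambda=\int_0^\infty\frac{dt}{t}\,\frac{e^{-\lambda t}}{(4\pi t)^{3/2}}\int_{\mathbb R^3}dx\;\mathbb P_x^t,
\qquad
\Xi_\lambda(K)=-\int (n_K-1)_+\,d\mu_\lambda .
$$
The Casimir interaction energy (the free energy, if $T>0$) is
$$
\mathcal E(K)=\int_{\mathbb R}\Xi_{m^2+\xi^2}(K)\,\alpha(d\xi),
\qquad
\alpha=\begin{cases}d\xi/4\pi,&T=0,\\ \frac T2\sum_{k\in\mathbb Z}\delta_{2\pi kT},&T>0.\end{cases}
$$

This is the standard definition. By the Feynman–Kac formula, $(4\pi t)^{-3/2}\mathbb E_x^t(n_K-1)_+$ is the diagonal of the kernel of
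$$
e^{t\Delta_K}-\sum_j e^{t\Delta_{K_j}}+(N-1)e^{t\Delta},
$$
where subscripts indicate Dirichlet conditions. So $\Xi_\lambda$ is the relative log-determinant of $-\Delta+\lambda$, and at $T=0$ the energy $\mathcal E$ is the relative trace of $\frac12(-\Delta+m^2)^{1/2}$. For smooth obstacles at $T=0$, its derivative under translation of one body is the flux of the renormalized stress tensor through a surface enclosing that body [5, Theorem 1.1].

Lemma 1 below shows that $\mathcal E$ is finite. It is strictly negative if at least two bodies have positive capacity, since a bridge then hits both with positive probability.

For isometries $g=(g_1,\dots,g_N)$ of $\mathbb R^3$, write $gK=(g_1K_1,\dots,g_NK_N)$.

**Theorem A.**

**(a) Attractive pair forces.** There are finite positive measures $\omega_{ij}$ on $K_i\times K_j$, $i<j$, with the following property. For all smooth families of rigid motions $g_j(s)$ with $g_j(0)=\mathrm{id}$ and initial velocity fields $v_j$,
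$$
\frac{d}{ds}\Big|_{s=0}\mathcal E(g(s)K)=\sum_{i<j}\int (x-y)\cdot\big(v_i(x)-v_j(y)\big)\,d\omega_{ij}(x,y).
\tag{1}
$$
Moreover,
$$
\sum_{i<j}\int|x-y|^2\,d\omega_{ij}\ \ge\ |\mathcal E(K)|.
\tag{2}
$$

**(b) Contraction principle.** Suppose that the sets $g_jK_j$ are pairwise disjoint and that, for some $\rho\ge1$,
$$
|g_ix-g_jy|\le |x-y|/\rho\qquad(x\in K_i,\ y\in K_j,\ i\ne j).
$$
Then $\mathcal E(gK)\le\rho\,\mathcal E(K)\le\mathcal E(K)$.

Formula (1) says that $x$ is pulled towards $y$ by the force $(y-x)\,d\omega_{ij}$, and that these forces account for all forces and torques. The measures depend on the whole configuration, so this is consistent with the non-additivity of Casimir forces. Part (b) is an analogue of the Kneser–Poulsen conjecture for vacuum energy. It does not require a continuous motion from $K$ to $gK$.

**Corollary A.** Assume $\mathcal E(K)<0$.

1. If two bodies are separated by a slab of width $d$, the force component normal to the slab is attractive. Its magnitude is at least $d\,|\mathcal E(K)|/\operatorname{diam}(K_1\cup K_2)^2$.
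2. If $N$ bodies lie in pairwise disjoint closed balls, the forces on them cannot all vanish. There is no equilibrium, stable or unstable.

*Proof.* For 1, take $v_2=0$ and let $v_1$ be the unit normal pointing towards $K_1$. The integrand in (1) is at least $d$, and (2) bounds the mass of $\omega_{12}$ from below.

For 2, take $v_j=c_j$, the centre of the $j$-th ball. Disjointness gives $(x-y)\cdot(c_i-c_j)>0$ on $K_i\times K_j$. By (2), the derivative (1) is positive. ∎

### 2.2 Interacting fields

We use the lattice regularization. Let $\Gamma$ be a finite set, the cross-section. The sites are $(u,z)\in\Gamma\times\mathbb Z$, and $X_z=\phi(\cdot,z)\in\mathbb R^\Gamma$ is the field on one slice. Let
$$
\zeta(dx)=\exp\Big(\sum_{u\ne v}J_{uv}x_ux_v\Big)\prod_u\varrho_u(dx_u),\qquad J_{uv}\ge0.
$$
The $\varrho_u$ are arbitrary $\sigma$-finite measures on $\mathbb R$ such that $0<\int e^{c|x|}d\zeta<\infty$ for all $c$. For $b>0$, let $\langle\cdot\rangle$ be the infinite-length limit of the probability measures proportional to
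$$
\prod_z e^{-\frac b2|X_{z+1}-X_z|^2}\prod_z\zeta(dX_z).
\tag{3}
$$
The limit is constructed in Section 4.

This class contains all lattice $P(\phi)$ theories with confining polynomial $P$, for all couplings and potential counterterms. It also contains the Ising model at every temperature and magnetic field.

A *body* is a Boltzmann weight $F\ge0$ that depends on finitely many sites and satisfies $0<\langle F\rangle<\infty$. Write $F_d$ for its translate by $d$ in the $z$ direction. The interaction free energy of two bodies, in units of the temperature, is
$$
W(d)=-\log\frac{\langle F\,F'_d\rangle}{\langle F\rangle\langle F'\rangle}.
$$
For a quantum field, $\Gamma$ includes the Euclidean time circle, and static bodies are constant along it. *Attraction* means that $W$ is nondecreasing, and *repulsion* means that it is nonincreasing.

Call $F$ a *$+$ body* if it is increasing in each field variable, and a *$-$ body* if it is decreasing. Here and below these words are meant in the weak sense. Examples of $+$ bodies are:

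* the Ising boundary condition $\mathbf 1\{\phi=+1\text{ on }A\}$, for any finite set $A$;
* the constraint $\mathbf 1\{\phi\ge a\text{ on }A\}$;
* a source $\mathsf S_V=\exp\sum_xV_x\phi_x$, with $V\ge0$ of finite support.

**Theorem B.**

**(a) Sign rule.** Let $F$ depend only on sites with $z\le0$, and $F'$ only on sites with $z\ge0$. If both are $+$ bodies or both are $-$ bodies, then $W(d)$ is nondecreasing for $d\ge0$. If they are of opposite types, it is nonincreasing.

**(b) Contraction principle.** Let $\Phi:\mathbb Z\to\mathbb Z$ be 1-Lipschitz, and let $w_z:\mathbb R^\Gamma\to[0,\infty)$ be finitely many increasing functions. Then
$$
\Big\langle\prod_z w_z(X_z)\Big\rangle\le\Big\langle\prod_z w_z(X_{\Phi(z)})\Big\rangle .
$$

These inequalities contain no constants, so they survive weak limits. The free, plus and minus Ising states on $\mathbb Z^n$ are limits of the measures (3) as $\Gamma\uparrow\mathbb Z^{n-1}$, with lateral boundary fields absorbed in $\varrho_u$. Theorem B therefore proves the sign rule for Ising Casimir forces, for all shapes, in all dimensions and at all temperatures, including the critical one.

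The free-boundary $\phi^4$ state on $\mathbb Z^n$ is also such a limit. By [16, Theorem 1.2], it is the only even translation-invariant tempered Gibbs state of that model.

**Corollary B (continuum fields).** Take a sequence of the lattice measures above, or of their infinite-volume limits, with dyadic spacings $\varepsilon_k\to0$. Suppose that, for some $c_k>0$, the smeared fields $c_k\sum_xh(\varepsilon_kx)\phi_x$ converge jointly in law to $\varphi(h)$, where $\varphi$ is a random distribution on $\mathbb R^n$.

Let $h_1,\dots,h_p$ and $h'_1,\dots,h'_q$ be nonnegative test functions supported in $\{z\le0\}$ and $\{z\ge0\}$ respectively. For bounded continuous increasing $f$ and $f'$, the function
$$
d\longmapsto\mathbb E\Big[f\big(\varphi(h_1),\dots,\varphi(h_p)\big)\,f'\big(\varphi(h'_{1,d}),\dots,\varphi(h'_{q,d})\big)\Big]
$$
is nonincreasing on $[0,\infty)$. Furthermore, $\mathbb E\,e^{\varphi(h_1)+\varphi(h'_{1,d})}$ is nonincreasing and $\mathbb E\,e^{\varphi(h_1)-\varphi(h'_{1,d})}$ is nondecreasing.

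This applies to the non-Gaussian $\phi^4_2$ and $\phi^4_3$ fields obtained as subsequential lattice limits; see [17, 18].

Dirichlet conditions are not monotone in $\phi$ and need a separate statement. For $V\ge0$ of finite support, put
$$
\mathsf D_V=\exp\Big(-\sum_xV_x\phi_x^2\Big).
$$
In $P(\phi)$ models, the exact Dirichlet condition on a set $A$ is the limit $V=\kappa\mathbf 1_A$, $\kappa\to\infty$. Inequalities for $W$ pass to this limit when the bodies are disjoint.

**Theorem C.** Assume that every $\varrho_u$ is even. Let $F=\mathsf D_V$ and $F'=\mathsf D_{V'}$.

**(a)** Suppose that, for some $z_0\in\frac12\mathbb Z$, each $V'(u,\cdot)$ is a decreasing function of $|z-z_0|$. This holds for a ball or a flat plate. Let $V$ be arbitrary with support in $\{z\le z_0\}$. Then $W(d)$ is nondecreasing for $d\ge0$.

**(b)** Let $V$ and $V'$ be arbitrary, with supports in $\{z\le0\}$ and $\{0\le z\le w\}$ respectively. Then $W(d')\ge W(d)$ whenever $d\ge0$ and $d'\ge d+2w$.

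If exactly one of the two bodies is replaced by the source with the same profile, both conclusions are reversed.

## 3. Proof of Theorem A

The proof combines two facts. The log-determinant is concave, and the inverse of a Green operator restricted to a set has a nonpositive kernel off the diagonal. The second fact is classical in potential theory. We work with soft obstacles, for which it is immediate.

Write $G_\lambda(r)=e^{-\sqrt\lambda r}/(4\pi r)$.

**Lemma 1.** For a compact set $S$ and $\delta>0$, there are $C,c>0$ such that
$$
\mu_\lambda(\gamma\text{ hits }S,\ \operatorname{diam}\gamma\ge\delta)\le Ce^{-c\sqrt\lambda}\qquad(\lambda\ge0).
$$

*Proof.* The integral over $x$ in the definition of $\mu_\lambda$ equals
$$
\mathbb E_0^t\big[\operatorname{vol}(S-\gamma);\ \operatorname{diam}\gamma\ge\delta\big].
$$
For $t\le1$ this is at most $Ce^{-c/t}$. Indeed, the volume is at most $C(1+\operatorname{diam}\gamma)^3$, and $\operatorname{diam}\gamma/\sqrt t$ has Gaussian tails.

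For $t\ge1$ it is at most $Ct$. Each half of the bridge, the second run backwards, has density at most $2^{3/2}$ with respect to Brownian motion. The expected volume of a Wiener sausage is subadditive in time.

The total is therefore at most $C\int_0^\infty t^{-3/2}e^{-c'/t-\lambda t}dt=C'e^{-2\sqrt{c'\lambda}}$. ∎

A loop that hits two bodies has diameter bounded below. Hence $|\Xi_\lambda(K)|\le Ce^{-c\sqrt\lambda}$, and $\mathcal E$ is finite.

For $\lambda>0$ put $L=-\Delta+\lambda$. The next identity is standard [19]. For the regularized determinant $\det_2$, see [20, Chapter 9].

**Lemma 2.** Let $V\ge0$ be bounded with compact support. Put $A=V^{1/2}L^{-1}V^{1/2}$ and $\gamma(V)=\int_0^tV(\gamma_s)\,ds$. Then
$$
\log\det\nolimits_2(1+A)=-\int\big(e^{-\gamma(V)}-1+\gamma(V)\big)\,d\mu_\lambda .
$$

*Proof.* The operator $A$ is nonnegative and Hilbert–Schmidt. Ordering the integration times and using cyclicity gives
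$$
\int\gamma(V)^k\,d\mu_\lambda=(k-1)!\,\operatorname{Tr}A^k\qquad(k\ge2).
$$
Replace $V$ by $aV$. For small $a>0$ the two sides have the same convergent power series. Both sides are analytic for $\operatorname{Re}a>0$, where the integrand is bounded by $|a|^2\gamma(V)^2/2$. So they agree at $a=1$. ∎

Let $O=\bigcup_{i\ne j}K_i\times K_j$. If the bodies of $gK$ are disjoint, define
$$
D_\lambda^g(x,y)=G_\lambda(|g_ix-g_jy|)-G_\lambda(|x-y|),\qquad(x,y)\in K_i\times K_j,\ i\ne j .
$$

**Proposition 3.** There are symmetric positive measures $\nu_\lambda$ on $O$, weakly continuous in $\lambda\ge0$ and of mass at most $C(1+\lambda)$, such that for every such $g$,
$$
\Xi_\lambda(gK)-\Xi_\lambda(K)+\int D^g_\lambda\,d\nu_\lambda\ \le\ 0 .
\tag{4}
$$
For a smooth family $g(s)$ with $g(0)=\mathrm{id}$, the left side is at least $-Cs^2e^{-c\sqrt\lambda}$ for $|s|\le s_0$. The constants $C,c,s_0>0$ do not depend on $\lambda$.

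*Proof.* First take $\lambda>0$.

**Step 1: soft obstacles.** Choose $\varepsilon_0$ so that the $3\varepsilon_0$-neighbourhoods of the bodies are pairwise disjoint, both in $K$ and in $gK$. For $\varepsilon<\varepsilon_0$, let $U_j$ be the open $\varepsilon$-neighbourhood of $K_j$. Put
$$
U=\bigcup_jU_j,\qquad V_j=\kappa\mathbf 1_{U_j},\qquad V=\sum_jV_j,\qquad a_j=e^{-\gamma(V_j)}.
$$
Let $A$ and $A_j$ be the operators of Lemma 2 for $V$ and $V_j$. That lemma gives
$$
\Xi^{\kappa,\varepsilon}(K):=\log\det\nolimits_2(1+A)-\sum_j\log\det\nolimits_2(1+A_j)
=-\int\Big(\prod_ja_j-\sum_ja_j+N-1\Big)d\mu_\lambda .
$$
The integrand lies in $[0,N-1]$. It vanishes unless $\gamma$ meets at least two of the $U_j$.

A continuous path that enters an open set spends positive time there. So as $\kappa\to\infty$ and then $\varepsilon\to0$, we have $a_j\to\mathbf 1\{\gamma\text{ misses }K_j\}$, and the integrand tends to $(n_K-1)_+$. By Lemma 1 and dominated convergence, $\Xi^{\kappa,\varepsilon}(K)\to\Xi_\lambda(K)$. The same holds for $gK$.

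**Step 2: the determinant inequality.** Choose smooth cutoffs $0\le\chi_j\le1$, equal to 1 on the $\varepsilon_0$-neighbourhood of $K_j$ and supported in its $2\varepsilon_0$-neighbourhood. Let $D$ be the operator with kernel
$$
D(x,y)=\sum_{i\ne j}\chi_i(x)\chi_j(y)\big[G_\lambda(|g_ix-g_jy|)-G_\lambda(|x-y|)\big].
$$
This kernel is smooth, symmetric and compactly supported, so $D$ is trace class. The operator $E=V^{1/2}DV^{1/2}$ on $\bigoplus_jL^2(U_j)$ has zero diagonal blocks. Hence $\operatorname{Tr}E=0$.

Identify $L^2(g_jU_j)$ with $L^2(U_j)$ by means of $g_j$. The operator of Lemma 2 for the moved configuration becomes $A+E$, and the one-body operators are unchanged. Put
$$
R=(1+A)^{-1},\qquad Q=R^{1/2}ER^{1/2}.
$$
Then $Q$ is self-adjoint and trace class, and $1+Q=R^{1/2}(1+A+E)R^{1/2}>0$. The identity
$$
\det\nolimits_2(1+A+E)=\det\nolimits_2(1+A)\,\det(1+Q)\,e^{-\operatorname{Tr}E}
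$$
is clear in finite rank and extends by continuity. It gives
$$
\Xi^{\kappa,\varepsilon}(gK)-\Xi^{\kappa,\varepsilon}(K)=\log\det(1+Q).
$$

Let $G_V=(L+V)^{-1}$. Its kernel is nonnegative by the Feynman–Kac formula. The resolvent identity gives $R=1-V^{1/2}G_VV^{1/2}$. Therefore
$$
\operatorname{Tr}Q=\operatorname{Tr}(RE)=-\int D\,d\nu^{\kappa,\varepsilon},
$$
where $\nu^{\kappa,\varepsilon}$ is the positive measure $V(x)G_V(x,y)V(y)\,dx\,dy$ restricted to $\bigcup_{i\ne j}U_i\times U_j$.

Apply $\log(1+q)\le q$ to the eigenvalues of $Q$. This yields
$$
\Xi^{\kappa,\varepsilon}(gK)-\Xi^{\kappa,\varepsilon}(K)+\int D\,d\nu^{\kappa,\varepsilon}\le0 .
\tag{5}
$$

For $|q|\le\frac12$ we also have $\log(1+q)\ge q-q^2$. So the left side of (5) is at least $-\|Q\|_{HS}^2$ whenever $\|Q\|_{HS}\le\frac12$. Since
$$
\|R^{1/2}V^{1/2}L^{-1/2}\|^2=\|R^{1/2}AR^{1/2}\|\le1,
$$
we have $\|Q\|_{HS}\le\|L^{1/2}DL^{1/2}\|_{HS}$, uniformly in $\kappa$ and $\varepsilon$.

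For $g=g(s)$ with $s$ small, the cutoffs can be chosen independently of $s$. The kernel $D$ and its derivatives of order at most two are then $O(|s|e^{-c\sqrt\lambda})$ on a fixed compact set. After decreasing $c$ to absorb powers of $\lambda$, we obtain
$$
\|Q\|_{HS}\le C|s|e^{-c\sqrt\lambda}.
\tag{6}
$$

**Step 3: convergence of the measures.** Let $f$ and $h$ be smooth functions supported in the $3\varepsilon_0$-neighbourhoods of $K_i$ and $K_j$ respectively, with $i\neq j$. Put $u=G_V(Vh)$. Then $Vu=Vh-Lu$ and $fh=0$, so
$$
\int f\otimes h\;d\nu^{\kappa,\varepsilon}=\int fVu\,dx=-\int(Lf)\,u\,dx .
\tag{7}
$$
For Brownian motion $B$ with generator $\Delta$,
$$
u(x)=\mathbb E_x\int_0^\infty e^{-\lambda t}h(B_t)\;d\Big(1-e^{-\int_0^tV(B_r)\,dr}\Big).
$$
Thus $|u|\le\|h\|_\infty$. Taking $f=\chi_i$ and $h=\chi_j$ in (7) gives the uniform bound
$$
\nu^{\kappa,\varepsilon}(U_i\times U_j)\le\|L\chi_i\|_{L^1}\le C(1+\lambda).
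$$

As $\kappa\to\infty$, the Stieltjes measure in the formula for $u$ concentrates at the first entrance time into $U$. As $\varepsilon\to0$, that time increases to the first entrance time $\tau$ into $\bigcup_jK_j$. Hence (7) converges.

The products $f\otimes h$ span a dense space of continuous functions on the product of the closed $\varepsilon_0$-neighbourhoods. With the mass bound, this shows that $\nu^{\kappa,\varepsilon}$ converges weakly in the iterated limit. The limit is a symmetric positive measure $\nu_\lambda$ on $O$, determined by
$$
\int f\otimes h\;d\nu_\lambda=\int(\Delta f-\lambda f)(x)\;\mathbb E_x\big[e^{-\lambda\tau}h(B_\tau);\,\tau<\infty\big]\,dx .
\tag{8}
$$
In particular, $\nu_\lambda$ does not depend on $g$. Passing to the limit in (5), and in the lower bound supplied by (6), proves both inequalities for $\lambda>0$.

Formula (8) and the mass bound show that $\nu_\lambda$ is weakly continuous and has a limit $\nu_0$ as $\lambda\downarrow0$. In that limit, $\Xi_\lambda\to\Xi_0$ monotonically and $D^g_\lambda\to D^g_0$ uniformly. This proves the case $\lambda=0$. ∎

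**Proof of Theorem A.** Write $r=|x-y|$. First let $g$ consist of translations that send the bodies infinitely far from each other. Then $D_\lambda^g\to-G_\lambda(r)$ uniformly on $O$. If $\delta$ is the least distance between the moved bodies, translation invariance and Lemma 1 give
$$
|\Xi_\lambda(gK)|\le\sum_j\mu_\lambda(\gamma\text{ hits }K_j,\ \operatorname{diam}\gamma\ge\delta)\longrightarrow0 .
$$
So (4) yields
$$
-\Xi_\lambda(K)\le\int G_\lambda(r)\,d\nu_\lambda .
\tag{9}
$$

Under the hypothesis of (b), we have $D_\lambda^g\ge G_\lambda(r/\rho)-G_\lambda(r)\ge(\rho-1)G_\lambda(r)$. By (4) and (9),
$$
\Xi_\lambda(gK)\le\Xi_\lambda(K)-(\rho-1)\int G_\lambda\,d\nu_\lambda\le\rho\,\Xi_\lambda(K).
$$
Integrating against $\alpha$ proves (b).

For (a), the two bounds of Proposition 3 and Taylor's formula give
$$
\Xi_\lambda(g(s)K)-\Xi_\lambda(K)
=2s\sum_{i<j}\int_{K_i\times K_j}\frac{|G_\lambda'(r)|}{r}\,(x-y)\cdot\big(v_i(x)-v_j(y)\big)\,d\nu_\lambda+O\big(s^2e^{-c\sqrt\lambda}\big).
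$$
Integrating against $\alpha$ gives (1), with
$$
\omega_{ij}=2\int\alpha(d\xi)\;\frac{|G'_{m^2+\xi^2}(r)|}{r}\;\nu_{m^2+\xi^2}\big|_{K_i\times K_j}.
$$
This measure is finite by the mass bound. Finally, $r|G_\lambda'(r)|=(1+\sqrt\lambda\,r)\,G_\lambda(r)\ge G_\lambda(r)$, so (9) implies (2). ∎

As a check, consider the parallel plates of [1] at distance $d$, and one transverse mode with decay rate $q$. In one dimension $G(r)=e^{-qr}/2q$, and (8) gives $\nu=q/\sinh qd$. Thus $2|G'(d)|\,\nu=\partial_d\log(1-e^{-2qd})$, which is the usual expression.

## 4. Proof of Theorem B

A function $p\ge0$ on $\mathbb R^k$ is called MTP$_2$ if
$$
p(x\vee y)\,p(x\wedge y)\ge p(x)\,p(y)\qquad\text{for all }x,y .
$$
We use two standard facts [21], valid for any $\sigma$-finite product reference measure.

* Products, pointwise limits and marginals of MTP$_2$ functions are MTP$_2$.
* (FKG inequality.) Under a probability measure with an MTP$_2$ density, increasing functions have nonnegative covariance.

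**The Markov chain of slices.** Let $\mathcal T$ be the operator on $L^2(\zeta)$ with kernel $k(x,y)=e^{-b|x-y|^2/2}$. It is Hilbert–Schmidt and positive semidefinite, and its kernel is strictly positive. So its top eigenvalue $\Lambda$ is simple, with a normalized eigenfunction $\psi>0$.

Since $\mathcal T$ maps $L^2(\zeta)$ boundedly into the bounded functions, $\Lambda^{-M}\mathcal T^M1$ converges uniformly to a positive multiple of $\psi$. Hence the limit of (3) exists. It is the stationary reversible Markov chain with
$$
\pi(dx)=\psi(x)^2\zeta(dx),\qquad P(x,dy)=\frac{k(x,y)\psi(y)}{\Lambda\psi(x)}\,\zeta(dy).
$$
Each $\mathcal T^M1$ is a marginal of an MTP$_2$ function. Therefore $\psi$ is MTP$_2$.

**Lemma 4.** For bounded increasing functions $f$ and $g$ on $\mathbb R^\Gamma$:

1. $Pf\cdot Pg\le P(fg)$;
2. $Pf$ is increasing;
3. $\pi(f\,Pg)\le\pi(fg)$.

*Proof.* The measure $P(x,\cdot)$ has an MTP$_2$ density with respect to $\prod_u\varrho_u$. So 1 is the FKG inequality.

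If $x\le x'$, then $P(x',dy)$ is proportional to $e^{b(x'-x)\cdot y}P(x,dy)$. The tilting factor is increasing, so FKG gives 2.

For 3, insert a slice halfway between two neighbouring slices:
$$
k(x,x')=\text{const}\int_{\mathbb R^\Gamma}e^{-b|x-y|^2}\,e^{-b|x'-y|^2}\,dy .
$$
Let $Q_y$ be the probability measure proportional to $e^{-b|x-y|^2}\psi(x)\,\zeta(dx)$. Then, for some probability measure $q$,
$$
\pi(dx)\,P(x,dx')=\int q(dy)\;Q_y(dx)\,Q_y(dx').
$$
In particular, $\pi=\int q(dy)\,Q_y$. Each $Q_y$ has an MTP$_2$ density, so
$$
\pi(f\,Pg)=\int Q_y(f)\,Q_y(g)\,q(dy)\le\int Q_y(fg)\,q(dy)=\pi(fg).\qquad∎
$$

Inequalities like 3 are classical for monotone chains on totally ordered spaces; see [22] for that case and for conditions on partially ordered spaces. Here the halfway slice is what gives the inequality on $\mathbb R^\Gamma$.

By truncation and monotone convergence, it suffices to prove Theorem B for bounded weights.

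**Proof of (a).** Suppose that $F$ and $F'$ are increasing. Put
$$
f(x)=\langle F\mid X_0=x\rangle,\qquad g(x)=\langle F'\mid X_0=x\rangle .
$$
Integrate out the slices one at a time, starting with the one farthest from 0. Lemma 4(2) and reversibility show that $f$ and $g$ are increasing. So is $P^dg$. The Markov property and Lemma 4(3) now give
$$
\langle F\,F'_{d+1}\rangle=\pi\big(f\,P(P^dg)\big)\le\pi(f\,P^dg)=\langle F\,F'_d\rangle .
\tag{10}
$$
This argument did not use nonnegativity of $F$ or $F'$. Replacing each decreasing function by its negative gives the remaining cases. ∎

**Proof of (b).** We fold the path onto its image one edge at a time, in the manner of Stallings' folding of graphs.

Consider a finite tree whose vertices $v$ carry bounded increasing weights $w_v\ge0$ and integer heights. Assume that the heights of neighbours differ by at most 1. Draw $X_v$ at a root from $\pi$, and draw each child from its parent using $P$, independently. By reversibility, the law does not depend on the root. Put
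$$
Z=\mathbb E\prod_vw_v(X_v).
$$
By Lemma 4(2) and induction, the expected weight of any rooted subtree, given the value at its root, is nonnegative and increasing.

We allow two moves. In each, two vertices are identified and their weights are multiplied.

*Move 1: contract an edge whose endpoints have equal height.* Let $f$ and $g$ be the conditional weights of the two subtrees obtained by deleting the edge. Then $Z$ changes from $\pi(f\,Pg)$ to $\pi(fg)$. By Lemma 4(3), it does not decrease.

*Move 2: identify two neighbours of a vertex $v$ that have equal height, and merge their edges to $v$.* Let $f$ and $g$ be the conditional weights of the two branches. Let $r\ge0$ be the conditional weight of the rest of the tree, rooted at $v$. Then $Z$ changes from $\pi(r\,Pf\,Pg)$ to $\pi(r\,P(fg))$. By Lemma 4(1), it does not decrease.

Each move produces a smaller tree of the same kind. Start with an interval of $\mathbb Z$ containing all the indices, with weights $w_z$ (equal to 1 where unspecified) and heights $\Phi(z)$. Then $Z$ is the left side of (b).

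Apply moves until none is possible. Every vertex then has no neighbour of its own height, at most one neighbour above, and at most one below. So the tree is a path, mapped bijectively by its height function onto an interval. The weight at height $j$ is $\prod_{\Phi(z)=j}w_z$. Thus $Z$ is now the right side of (b). ∎

**Proof of Corollary B.** For dyadic $0\le d<d'$, both translations are lattice translations once $k$ is large. So (10) applies, and convergence in law gives the inequality between $d$ and $d'$. For any distribution $\varphi$, the map $d\mapsto\varphi(h'_{j,d})$ is continuous. Dominated convergence therefore extends the inequality to all real $0\le d<d'$.

For the exponentials, use the functions $\min(e^{\pm t},M)$, changing the sign of the decreasing one, and let $M\to\infty$. ∎

## 5. Proof of Theorem C

We use the reflection variables of Messager–Miracle-Solé and Hegerfeldt [23, 24]. As in obstacle-placement problems [25], we realize the translation of a symmetric body as a reflection.

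Let $\theta$ be the reflection in the plane $z=c$, where $c\in\frac12\mathbb Z$. Say that $V\ge0$ *leans left* if $V_x\ge V_{\theta x}$ for every site $x$ with $z<c$. This holds in particular if $V$ is supported in $\{z\le c\}$.

**Lemma 5.** If the $\varrho_u$ are even and both $V$ and $V'$ lean left, then
$$
\langle\mathsf D_V\mathsf D_{V'}\rangle\ge\langle\mathsf D_V\mathsf D_{V'\circ\theta}\rangle,
\qquad
\langle\mathsf S_V\mathsf D_{V'}\rangle\le\langle\mathsf S_V\mathsf D_{V'\circ\theta}\rangle=\langle\mathsf S_{V\circ\theta}\mathsf D_{V'}\rangle .
$$

*Proof.* Work on a finite $\theta$-symmetric cylinder and take the limit afterwards. The measure is a ferromagnetic pair weight times a product of even single-site measures. For sites with $z\le c$, set
$$
s_x=\tfrac12(\phi_x+\phi_{\theta x}),\qquad t_x=\tfrac12(\phi_x-\phi_{\theta x}).
$$
The product measure is invariant under changing the sign of any single $s_x$ or $t_x$. We may therefore write $s_x=|s_x|\sigma_x$ and $t_x=|t_x|\sigma'_x$, and sum over the signs at fixed moduli.

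Call a function of the signs *positive* if it is a polynomial in them with nonnegative coefficients. Products of positive functions are positive. The sum of a positive function over all signs is nonnegative.

The pair weight is positive, because
$$
\phi_x\phi_y+\phi_{\theta x}\phi_{\theta y}=2(s_xs_y+t_xt_y),\qquad\phi_x\phi_{\theta x}=s_x^2-t_x^2 .
$$
Next, with sums taken over the sites with $z<c$,
$$
\mathsf D_V=C_Ve^{-Y_V},\qquad\mathsf D_{V\circ\theta}=C_Ve^{Y_V},\qquad Y_V=2\sum_x(V_x-V_{\theta x})\,s_xt_x ,
$$
where $C_V\ge0$ depends only on the moduli. Since $V$ and $V'$ lean left, $Y_V$ and $Y_{V'}$ are positive. Hence $\mathsf D_{V\circ\theta}$ is positive, and so is
$$
\mathsf D_{V'\circ\theta}-\mathsf D_{V'}=2C_{V'}\sinh Y_{V'} .
$$
The source $\mathsf S_V$ is also positive, because
$$
V_x\phi_x+V_{\theta x}\phi_{\theta x}=(V_x+V_{\theta x})s_x+(V_x-V_{\theta x})t_x .
$$
It follows that
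$$
\big\langle\mathsf D_{V\circ\theta}\,(\mathsf D_{V'\circ\theta}-\mathsf D_{V'})\big\rangle\ge0,\qquad
\big\langle\mathsf S_V\,(\mathsf D_{V'\circ\theta}-\mathsf D_{V'})\big\rangle\ge0 .
$$
Reflection invariance turns these into the stated inequalities. ∎

**Proof of Theorem C.** For (a), take $c=z_0+d+\frac12$. Both $V$ and the translate $V'_d$ lean left, and $V'_d\circ\theta=V'_{d+1}$. Lemma 5 gives $W(d)\le W(d+1)$.

For (b), reflect $V'_{d'}$ in the plane $z=d'$. The result is supported in $\{d'-w\le z\le d'\}$. Reflect it again in the plane $z=(d+d')/2$, noting that $0\le(d+d')/2\le d'-w$. The result is $V'_d$.

Each reflection moves the second body from the right of the plane to the left, where $V$ is supported. By Lemma 5, neither reflection decreases the expectation of the product. Hence $W(d)\le W(d')$.

If one body is a source, use the second inequality of Lemma 5 instead. ∎

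## 6. What remains open

For the free Dirichlet field, and for $\pm$ bodies in interacting ferromagnetic fields, the sign of the force across a separating plane is now determined for all shapes.

For two Dirichlet bodies in an interacting theory, neither of them symmetric, I have proved monotonicity only for displacements of at least twice the thickness of one body. Whether it holds for shorter displacements remains open. Theorem C holds at every cutoff and so passes to any continuum limit of $W$, but I do not prove that such a limit exists. The inequalities in Theorems B and C are not claimed to be strict.

## References

1. C. Dappiaggi, G. Nosari, N. Pinamonti, *The Casimir effect from the point of view of algebraic quantum field theory*, Math. Phys. Anal. Geom. 19 (2016) 12.
2. A. P. Contini, A. Strohmaier, *Hadamard states for spacetimes with timelike boundaries*, arXiv:2609.13358.
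3. B. Costeri, C. Dappiaggi, B. A. Juárez-Aubry, *The Hadamard parametrix on globally hyperbolic spacetimes with Robin boundary conditions: Fundamental solutions and Hadamard states*, arXiv:2609.24465.
4. F. Hanisch, A. Strohmaier, A. Waters, *A relative trace formula for obstacle scattering*, Duke Math. J. 171 (2022).
5. Y.-L. Fang, A. Strohmaier, *A mathematical analysis of Casimir interactions I: The scalar field*, arXiv:2104.09763.
6. O. Kenneth, I. Klich, *Opposites attract: a theorem about the Casimir force*, Phys. Rev. Lett. 97 (2006) 160401.
7. C. P. Bachas, *Comment on the sign of the Casimir force*, arXiv:quant-ph/0611082.
8. A. Fernández, C. D. Fosco, G. Hansen, *On the sign of the Casimir force between two bodies coupled to a Dirac field*, arXiv:2505.13682.
9. M. Schaden, *Irreducible scalar many-body Casimir energies: theorems and numerical studies*, arXiv:1112.3274.
10. C. Hertlein, L. Helden, A. Gambassi, S. Dietrich, C. Bechinger, *Direct measurement of critical Casimir forces*, Nature 451 (2008) 172.
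11. D. B. Abraham, A. Maciołek, *Casimir interactions in Ising strips with boundary fields: exact results*, arXiv:0912.0104.
12. M. A. Rajabpour, *Classification of the sign of the critical Casimir force in two dimensional systems at asymptotically large separations*, arXiv:1609.06279.
13. M. Levin, A. P. McCauley, A. W. Rodriguez, M. T. H. Reid, S. G. Johnson, *Casimir repulsion between metallic objects in vacuum*, Phys. Rev. Lett. 105 (2010) 090403.
14. S. J. Rahi, M. Kardar, T. Emig, *Constraints on stable equilibria with fluctuation-induced (Casimir) forces*, Phys. Rev. Lett. 105 (2010) 070404.
15. J. Dubail, R. Santachiara, T. Emig, *Critical Casimir force between inhomogeneous boundaries*, arXiv:1505.02145.
16. T. S. Gunaratnam, C. Panagiotis, R. Panis, F. Severo, *Random tangled currents for $\varphi^4$: translation invariant Gibbs measures and continuity of the phase transition*, arXiv:2211.00319.
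17. D. Brydges, J. Fröhlich, A. Sokal, *A new proof of the existence and nontriviality of the continuum $\varphi^4_2$ and $\varphi^4_3$ quantum field theories*, Commun. Math. Phys. 91 (1983) 141.
18. M. Gubinelli, M. Hofmanová, *A PDE construction of the Euclidean $\Phi^4_3$ quantum field theory*, Commun. Math. Phys. 384 (2021) 1.
19. Y. Le Jan, *Markov Paths, Loops and Fields*, Springer, 2011.
20. B. Simon, *Trace Ideals and Their Applications*, 2nd ed., AMS, 2005.
21. S. Karlin, Y. Rinott, *Classes of orderings of measures and related correlation inequalities I*, J. Multivariate Anal. 10 (1980) 467.
22. R. Kulik, C. Wichelhaus, *Dependence in lag for Markov chains on partially ordered state spaces with applications to degradable networks*, Stoch. Models 23 (2007) 683.
23. A. Messager, S. Miracle-Solé, *Correlation functions and boundary conditions in the Ising ferromagnet*, J. Stat. Phys. 17 (1977) 245.
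24. G. C. Hegerfeldt, *Correlation inequalities for Ising ferromagnets with symmetries*, Commun. Math. Phys. 57 (1977) 259.
25. E. M. Harrell, P. Kröger, K. Kurata, *On the placement of an obstacle or a well so as to optimize the fundamental eigenvalue*, SIAM J. Math. Anal. 33 (2001) 240.
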